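\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\tr}{tr}

\title{Uniform Smoothness and Quadratic Maximization over Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing a quadratic form over a symmetric convex body generalizes Max-Cut, Grothendieck's problem, and the computation of diameters and operator norms. The general constant-factor algorithm of Bhattiprolu, Lee and Naor needs a separation oracle for an auxiliary set of covariance matrices, which has been available only for bodies with special structure. We show that the shape of the boundary can replace this structure, so that a membership oracle suffices:
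\begin{itemize}
\item For 2-uniformly smooth bodies with constant $\kappa$, the approximation threshold is exactly $\kappa$. Ratios arbitrarily close to $\kappa$ are attained in randomized polynomial time, and any smaller constant requires exponentially many queries. Deterministic polynomial-time algorithms lose $\Omega(n/\log n)$ for every fixed $\kappa>1$.
\item For smoothness of power type $p\in[1,2]$, the best ratio is $n^{2/p-1}$ up to a logarithmic factor. The case $p=1$ gives an $O(n)$-approximation for indefinite forms over all symmetric bodies.
\item The norm of an operator $X\to Y$ can be approximated within a constant whenever $X^*$ and $Y$ are 2-uniformly convex in the complex sense. This gives one black-box algorithm for both the classical and the noncommutative Grothendieck problems.
\end{itemize}
\end{abstract}

\section{Introduction}

A membership oracle is all one needs in order to maximize a linear function over a convex body~\cite{GLS}. For quadratic functions, the attainable accuracy depends strongly on the body: the problem is an eigenvalue computation over an ellipsoid, and it contains Max-Cut over the cube. This paper asks which geometric properties of a body make a membership oracle sufficient for a good approximation. We begin with what is known.

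\paragraph{Quadratic maximization and type 2.} Given a symmetric $n\times n$ matrix $A$, possibly indefinite, and an origin-symmetric convex body $K\subseteq\R^n$, consider
\begin{align}
\OPT:=\max_{x\in K}\ \ip{Ax}{x}. \label{eq:problem}
\end{align}
The body is presented by a membership oracle and radii $r,R$ with $rB\subseteq K\subseteq RB$, where $B$ is the Euclidean unit ball. An algorithm has \emph{ratio} $\alpha$ if, with probability at least $\frac23$, it returns a point of $K$ of value at least $\OPT/\alpha$.

For $A=I$ this is the squared circumradius, and the best polynomial-time ratio over all bodies is of order $n/\log n$, with or without randomization~\cite{BGKKLS,KN}. Much better ratios are known in particular cases. Examples are $\ell_p$ balls with $2\le p<\infty$~\cite{KNS,GRSW}, bilinear forms over two cubes~\cite{AN}, and bilinear forms over two spectral-norm balls~\cite{NRV}.

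Bhattiprolu, Lee and Naor~\cite{BLN} built a general theory around the set
\[
\mathcal U(K):=\{W\succeq0:\ \E_{G\sim N(0,W)}\|G\|_K^2\le1\},
\]
where $\|\cdot\|_K$ is the norm with unit ball $K$. They obtain a constant ratio if $\|\cdot\|_K$ has bounded type 2 constant \emph{and}, in addition, an approximate separation oracle for $\mathcal U(K)$ is available; see~\cite{Bh} for a recent account. They construct such oracles for several families of norms with large symmetry groups, and prove closure under operations such as subspaces, quotients and interpolation. They also show that bounded type 2 constant does not by itself guarantee a constant ratio. Later applications to private and to minimax estimation accordingly take approximate quadratic maximization as a separate hypothesis~\cite{NT,Neykov}.

\paragraph{Smooth bodies.} The classical geometric reason for a norm to have type 2 is uniform smoothness. We use the form of this property from Ball, Carlen and Lieb~\cite{BCL}.

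\begin{definition}[Smooth Body]\label{def:smooth}
A symmetric convex body $K$ is \textbf{$\kappa$-smooth}, for $\kappa\ge1$, if for all $x,y$
\[
\|x+y\|_K^2+\|x-y\|_K^2\le2\|x\|_K^2+2\kappa\|y\|_K^2 .
\]
\end{definition}

Ellipsoids are 1-smooth, and the $\ell_p$ and Schatten $p$ balls are $(p-1)$-smooth for $p\ge2$~\cite{BCL}. Iterating the definition shows that the type 2 constant is at most $\sqrt\kappa$. On the other hand, a smooth body need have no symmetry besides $x\mapsto-x$, and it comes with no semidefinite description. This leaves the following question.

\begin{question}\label{q}
Does \eqref{eq:problem} admit a dimension-free ratio over all $\kappa$-smooth bodies, given only a membership oracle? If so, what is the best ratio?
\end{question}

\subsection{Our Results}

\paragraph{The threshold for smooth bodies.} Our main result answers both parts of Question~\ref{q}.

\begin{thm}\label{thm:main}
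Let $\e\in(0,\frac12]$ and $\kappa\ge1$.
\begin{enumerate}\itemsep0em
\item (Algorithm) There is a randomized algorithm with ratio $\kappa/(1-\e)$ on all $\kappa$-smooth bodies. It does not need to know $\kappa$, and runs in time polynomial in $n$, $1/\e$ and $\log(R/r)$.
\item (Optimality) Any algorithm with ratio less than $(1-\e)\kappa$ on all $\kappa$-smooth bodies makes at least $\frac1{12}e^{\e n/(2\kappa)}$ queries in the worst case, even for $A=I$.
\end{enumerate}
\end{thm}

The algorithm rests on the average of the Hessian of $\frac12\|\cdot\|_K^2$ under a Gaussian of covariance $W$. Smoothness makes the resulting quadratic form at most $\kappa$ on $K$, while homogeneity makes its inner product with $W$ equal to $\E\|G\|_K^2$. So this one matrix supplies the missing separation oracle for $\mathcal U(K)$. We feed a one-sample estimate of it to online gradient ascent on $W$.

For the lower bound we hide a long direction in a ball, as Brieden et al.~\cite{BGKKLS} do. We then make the body smooth by applying the curving construction of Molinaro~\cite{Molinaro} to its polar. Note that optimality refers to the class of $\kappa$-smooth bodies. A particular body may be easier: for $\ell_p$ balls the threshold is asymptotic to $p/e$~\cite{KNS,GRSW}, whereas $\kappa=p-1$.

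\paragraph{Randomization is needed.} For the circumradius of a general body, randomization gives no advantage. For smooth bodies the advantage has the largest possible order.

\begin{thm}\label{thm:det}
Let $\kappa\in(1,2]$, $n\ge4$ and $N\ge2$. A deterministic algorithm making at most $N$ queries has ratio at least $\frac{(\kappa-1)^2}{768}\cdot\frac{n}{\ln N}$ on $\kappa$-smooth bodies, even for $A=I$.
\end{thm}

\paragraph{Less smooth bodies.} The \emph{modulus of smoothness} of $K$ is
\[
\rho_K(\tau):=\sup\Big\{\tfrac12\big(\|x+\tau y\|_K+\|x-\tau y\|_K\big)-1:\ \|x\|_K=\|y\|_K=1\Big\}.
\]
We say that $K$ is \emph{$(p,D)$-smooth} if $\rho_K(\tau)\le D\tau^p$ for all $\tau\ge0$. Every symmetric body is $(1,1)$-smooth. We determine the exponent of the best ratio for each $p$.

\begin{thm}\label{thm:power}
Let $p\in[1,2]$.
\begin{enumerate}\itemsep0em
\item (Algorithm) There is a randomized polynomial-time algorithm with ratio $4(n+1)$ on all symmetric convex bodies, and ratio $8+4(2D)^{2/p}n^{2/p-1}$ on $(p,D)$-smooth ones.
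\item (Near optimality) An algorithm making at most $N\ge1$ queries has ratio at least $\frac12\big(\frac{n}{2\ln(12N)}\big)^{2/p-1}$ on $(p,2)$-smooth bodies, even for $A=I$.
\end{enumerate}
\end{thm}

For $p<2$ we leave the remaining logarithmic factor open. Section~\ref{sec:bilinear} derives the corresponding bounds for bilinear forms and for containment of one body in another. These bounds interpolate, up to a logarithm, between a constant and the ratio $\Theta(n/\log n)$ that Eisenbrand et al.~\cite{ERRS} showed to be optimal for containment of general bodies.

\paragraph{A black-box Grothendieck algorithm.} The cube and the spectral-norm ball are not smooth, and yet bilinear forms over them can be approximately maximized. Our approach reaches these cases through a complex notion of curvature.

\begin{definition}[Complex Convexity~\cite{DGT}]\label{def:complex}
A complex normed space is \textbf{complex $\kappa$-convex}, for $\kappa\ge1$, if
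$\E\|x+\omega y\|^2\ge\|x\|^2+\|y\|^2/\kappa$
for all $x,y$, where $\omega$ is uniform on the unit circle.
\end{definition}

\begin{thm}\label{thm:complex}
Let $X,Y$ be finite-dimensional complex normed spaces, presented by membership oracles, such that $X^*$ and $Y$ are complex $\kappa$-convex. Given $\kappa$ and a linear map $A:X\to Y$, one can find with probability at least $\frac23$ a point $x$ with
\[
\|x\|_X\le1\qquad\text{and}\qquad\|Ax\|_Y\ge\frac{\|A\|_{X\to Y}}{C\kappa\log(2\kappa)},
\]
where $C$ is universal. The time is polynomial in the dimensions, $\kappa$ and $\log(R/r)$.
\end{thm}

Complex $\ell_1$ and, by a theorem of Haagerup, the trace class are complex $O(1)$-convex~\cite{DGT}. Thus Theorem~\ref{thm:complex} includes the complex versions of the problems in~\cite{AN,NRV}, with worse constants, and it uses nothing about the norms beyond their oracles. As in the treatment of bilinear problems in~\cite{BLN}, the analysis relies on factorization through Hilbert space.

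\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix. In complex spaces, $\ip{\cdot}{\cdot}$ is the real part of the Hermitian inner product. All bodies are origin-symmetric.

\paragraph{Model of computation.} We count oracle calls and real arithmetic operations, and treat Gaussian sampling and diagonalization as polynomial-time primitives. The following standard facts are from Chapter~4 of~\cite{GLS}.

\begin{lemma}\label{lemma:GLS}
Given a membership oracle for $K$, one can do the following in deterministic time polynomial in $n$, $k$ and $\log(R/r)$:
\begin{enumerate}\itemsep0em
\item (evaluation) compute $\|\cdot\|_K$ and its dual norm, and maximize linear functions over their unit balls, with relative error $2^{-k}$;
\item (rounding) find coordinates in which $|x|/d\le\|x\|_K\le|x|$, where $d$ is a fixed polynomial in $n$.
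\end{enumerate}
\end{lemma}

All our estimates have inverse-polynomial slack, so we treat norm evaluations as exact. For a complex norm the change of coordinates can be taken complex-linear: replace the quadratic form $q(x)$ found by the rounding with $\frac12(q(x)+q(ix))$. Our lower bounds count only queries, and hold even if the algorithm just outputs a number in $[\OPT/\alpha,\OPT]$.

\paragraph{Duality.} The support function $\sigma_K(\xi):=\max_{x\in K}\ip{\xi}{x}$ is the norm dual to $\|\cdot\|_K$. We verify smoothness through the following form of the duality in~\cite{BCL}.

\begin{lemma}\label{lemma:dual}
Let $F=\|\cdot\|_K^2$, $H=\sigma_K^2$ and $a,b>0$. If $H(\xi+\zeta)+H(\xi-\zeta)\ge\frac2aH(\xi)+\frac2bH(\zeta)$ for all $\xi,\zeta$, then $F(x+y)+F(x-y)\le2aF(x)+2bF(y)$ for all $x,y$.
\end{lemma}

\begin{proof}
Choose $\xi,\zeta$ so that $\ip{\xi\pm\zeta}{x\pm y}=F(x\pm y)=H(\xi\pm\zeta)$ for both signs. By Cauchy--Schwarz, $S:=F(x+y)+F(x-y)$ satisfies
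\[
S^2=\big(2\ip{\xi}{x}+2\ip{\zeta}{y}\big)^2\le\Big(\tfrac2aH(\xi)+\tfrac2bH(\zeta)\Big)\big(2aF(x)+2bF(y)\big).
\]
The first factor on the right is at most $S$.
\end{proof}

\paragraph{Online gradient ascent.} We use Zinkevich's regret bound~\cite{Zinkevich} in the form below, proved in Appendix~\ref{app:online}. We apply it only to translates of $\Delta_0:=\{W\succeq0:\tr W=1\}$. This set has diameter at most $\sqrt2$, and one projects onto it by projecting the eigenvalues onto the simplex.

\begin{lemma}\label{lemma:online}
Let $\Delta$ be a compact convex set of diameter at most $\sqrt2$ in a Euclidean space. Suppose that for each $W\in\Delta$ we can sample a vector $Z(W)$ with mean $\bar Z(W)$ and $\E|Z(W)|^2\le\nu^2$. Suppose also that some $W_*\in\Delta$ satisfies $\ip{\bar Z(W)}{W_*}\ge\gamma>0$ for all $W\in\Delta$. Then with $\lceil8\nu^2/\gamma^2\rceil$ samples and projections, and without knowing $W_*$, we can generate a random $\hat W\in\Delta$ with $\E\ip{\bar Z(\hat W)}{\hat W}\ge\gamma/2$.
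\end{lemma}

\section{Maximizing a Quadratic Form over a Smooth Body}

This section proves the algorithmic parts of Theorems~\ref{thm:main} and~\ref{thm:power}. Throughout, $F:=\|\cdot\|_K^2$.

\subsection{Why Smoothness Helps}

Suppose that $K$ is $\kappa$-smooth and $x$ is a local maximizer of $\ip{Ax}{x}/F(x)$, with value $\lambda>0$. For any $y$ and small $t$ we have $\ip{A(x\pm ty)}{x\pm ty}\le\lambda F(x\pm ty)$. Adding the two inequalities and using Definition~\ref{def:smooth} gives $\ip{Ay}{y}\le\kappa\lambda F(y)$. So this local maximum is already within a factor $\kappa$ of the global one. (Montanari~\cite{Montanari} proved a result in this spirit for products of spheres.)

This is not yet an algorithm. The function $F$ need not be twice differentiable, and for the bodies of Theorem~\ref{thm:power} its second differences at small scales can be unbounded. We avoid both problems by searching over Gaussian distributions in place of points.

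\subsection{Certificates via Gaussian Averaging}

To treat both theorems at once, fix $\eta\in\{0,\frac1n\}$ and let $\Gamma$ be the square of a norm such that
\begin{align}
F(x+y)+F(x-y)\le2(1+\eta)F(x)+2\Gamma(y)\qquad\text{for all }x,y. \label{eq:general}
\end{align}
Taking $x=0$ shows that $\Gamma\ge F$. Put $c_0:=1$ and $c_{1/n}:=3$. For $W\succ0$ and $G\sim N(0,W)$, define
\begin{align}
Q(W):=\frac{F(G)}{2-n\eta}\Big(W^{-1}GG^\top W^{-1}-(1+\eta)W^{-1}\Big),\qquad\bar Q(W):=\E\,Q(W). \label{eq:Q}
\end{align}
For $\eta=0$ this is the usual Gaussian integration by parts formula for the average Hessian of $F/2$. The extra multiple of $W^{-1}$ will cancel the term $\eta F(x)$ in \eqref{eq:general}.

\begin{lemma}[Certificate]\label{lemma:cert}
For every $W\succ0$:
\begin{enumerate}\itemsep0em
\item $\ip{\bar Q(W)}{W}=\E F(G)$;
\item $\ip{\bar Q(W)y}{y}\le c_\eta\Gamma(y)$ for all $y$.
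\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=W^{1/2}g$ with $g$ standard Gaussian. Since $F$ is homogeneous of degree 2 and $|g|$ is independent of $g/|g|$,
\[
\E\big[F(G)|g|^2\big]=\frac{\E|g|^4}{\E|g|^2}\,\E F(G)=(n+2)\,\E F(G).
\]
Hence $\ip{\bar Q(W)}{W}=\frac{n+2-(1+\eta)n}{2-n\eta}\,\E F(G)$, which is Item 1.

For Item 2, scale $y$ so that $\ip{W^{-1}y}{y}=1$. Then $t:=\ip{W^{-1}G}{y}$ is standard normal. The centered Gaussian vector $G':=G-ty$ is uncorrelated with $t$, and so independent of it. The function $\phi(u):=\E F(G'+uy)$ is even and convex, and
\[
\ip{\bar Q(W)y}{y}=\frac{\E\big[\phi(t)(t^2-1-\eta)\big]}{2-n\eta}.
\]

\paragraph{Case 1: $\eta=0$.} By \eqref{eq:general}, the even continuous function $\chi(u):=\phi(u)-u^2\Gamma(y)$ is concave, and hence non-increasing in $|u|$. Therefore
\[
\E[\chi(t)(t^2-1)]=\E[(\chi(t)-\chi(1))(t^2-1)]\le0 .
\]
Since $\E[t^2(t^2-1)]=2$, we get $\ip{\bar Q(W)y}{y}\le\Gamma(y)$.

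\paragraph{Case 2: $\eta=\frac1n$.} As $\phi$ is even, convexity and \eqref{eq:general} give $\phi(0)\le\phi(u)\le(1+\eta)\phi(0)+u^2\Gamma(y)$. The denominator equals 1, so
\[
\ip{\bar Q(W)y}{y}=\E[\phi(t)t^2]-(1+\eta)\E\phi(t)\le(1+\eta)\phi(0)+3\Gamma(y)-(1+\eta)\phi(0)=3\Gamma(y).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

For a target value $\lambda$, the algorithm repeatedly samples $G\sim N(0,W)$, evaluates $F(G)$, and takes a projected step from $W$ in the direction $A-\lambda Q(W)$. It then draws a candidate point from one of the Gaussians it has visited. A change of coordinates beforehand keeps large negative eigenvalues of $A$ from slowing it down.

\begin{lemma}\label{lemma:alg}
Given $\eta$, $\e\in(0,\frac12]$ and $b\ge1$, there is an algorithm with running time polynomial in $n,b,1/\e,\log(R/r)$ that always returns a point of $K$ of value at least $\OPT/d^2$. If \eqref{eq:general} holds for some $\Gamma\le bF$, then with probability at least $\frac23$ the value is also at least $(1-\e)\Lambda$, where
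\[
\Lambda:=\max_{y\ne0}\frac{\ip{Ay}{y}}{c_\eta\Gamma(y)}.
\]
\end{lemma}

\begin{proof}
We generate a list of points of $K$ and return the best one.

\paragraph{Normalization.} Round $K$ by Lemma~\ref{lemma:GLS}. If $A\preceq0$, return the origin. Otherwise scale $A$ so that its largest eigenvalue is 1. Then $\Lambda\le\OPT\le d^2$. A top unit eigenvector lies in $K$ and has value 1, and we put it on the list. This proves the first claim, and we may assume $\Lambda>1$. By trying every power of $1+\frac\e2$ in $[\frac12,d^2]$, we may also assume that we have a number $\lambda$ with
\[
(1-\e)\Lambda\le\lambda\le(1-\tfrac\e2)\Lambda .
\]
It suffices to find $x$ with $h(x):=\ip{Ax}{x}-\lambda F(x)>0$, and to list $x/\|x\|_K$.

The matrix $P:=2I-A$ satisfies $P\succeq I$ and $-P\preceq A\preceq P$. Also $\ip{Px}{x}\le2|x|^2$ whenever $\ip{Ax}{x}\ge0$. Change coordinates once more, so that $\ip{Px}{x}$ becomes the squared Euclidean norm. In the new coordinates
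\begin{align}
|\ip{Ax}{x}|\le|x|^2,\qquad F(x)\le|x|^2,\qquad\text{and}\qquad F(x)\ge\frac{|x|^2}{2d^2}\ \text{ if }\ip{Ax}{x}\ge0. \label{eq:normal}
\end{align}

\paragraph{Finding a covariance.} Set
\[
\gamma:=\frac{\e}{8d^2},\qquad\delta:=\frac{\gamma}{4nbd^2},\qquad\Delta:=\Delta_0+\delta I,\qquad Z(W):=A-\lambda Q(W).
\]
Every $W\in\Delta$ has $W\succeq\delta I$ and $\tr W\le2$. Writing $G=W^{1/2}g$, we get from \eqref{eq:Q} and \eqref{eq:normal} that $|Q(W)|\le2|g|^2(|g|^2+2\sqrt n)/\delta$. So $\E|Z(W)|^2$ is polynomially bounded.

Let $y$ be a unit vector attaining $\Lambda$. For every $W\in\Delta$, Item 2 of Lemma~\ref{lemma:cert} and \eqref{eq:normal} give
\[
\ip{\bar Z(W)y}{y}\ge(\Lambda-\lambda)c_\eta\Gamma(y)\ge\tfrac\e2F(y)\ge2\gamma .
\]
Applied to the coordinate vectors, the same item gives $\tr\bar Z(W)\ge-n(1+3\lambda b)\ge-4nbd^2$. Thus $W_*:=yy^\top+\delta I$ satisfies $\ip{\bar Z(W)}{W_*}\ge\gamma$. Lemma~\ref{lemma:online} now produces, in polynomial time, a random $\hat W\in\Delta$ with $\E\ip{\bar Z(\hat W)}{\hat W}\ge\gamma/2$.

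\paragraph{Sampling a point.} Draw $x\sim N(0,\hat W)$. By Item 1 of Lemma~\ref{lemma:cert}, $\E h(x)=\E\ip{\bar Z(\hat W)}{\hat W}$. Moreover $h(x)\le|x|^2$ and $\E|x|^4\le3\,\E(\tr\hat W)^2\le12$. By Cauchy--Schwarz,
\[
\frac\gamma2\le\E\big[|x|^2\,\mathbf 1_{h(x)>0}\big]\le\sqrt{12\Pr(h(x)>0)} .
\]
So one run succeeds with probability at least $\gamma^2/48$, and $O(\gamma^{-2})$ independent runs suffice.
\end{proof}

\subsection{Proof of the Upper Bounds}

We run the algorithm of Lemma~\ref{lemma:alg} with $b=d^4$. If \eqref{eq:general} holds with $\Gamma=kF$, its ratio is $c_\eta k/(1-\e)$. Indeed, for $k\le b$ this is the second guarantee of the lemma, and for $k>b$ it follows from the first.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
Take $\eta=0$ and $k=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}, Item 1]
Take $\eta=\frac1n$ and $\e=\frac14$, so that the ratio is $4k$. Every body allows $k=n+1$, because
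\[
F(x\pm y)\le(\|x\|_K+\|y\|_K)^2\le(1+\tfrac1n)F(x)+(n+1)F(y).
\]
Now let $K$ be $(p,D)$-smooth, $\|x\|_K=1$ and $\|y\|_K=\tau$. The numbers $\|x\pm y\|_K$ have average at most $1+\rho_K(\tau)$ and differ by at most $2\tau$. Using $\rho_K(\tau)\le\tau$,
\[
\frac{F(x+y)+F(x-y)}2\le(1+\rho_K(\tau))^2+\tau^2\le1+2D\tau^p+2\tau^2 .
\]
The inequality $u\le1+u^{2/p}$ with $u=2Dn\tau^p$ gives $2D\tau^p\le\frac1n+(2D)^{2/p}n^{2/p-1}\tau^2$. By homogeneity, \eqref{eq:general} holds with $\Gamma=kF$ for
\begin{align}
k=2+(2D)^{2/p}n^{2/p-1}. \label{eq:k}
\end{align}
This gives the claimed ratio.
\end{proof}

\section{Hiding a Direction in a Smooth Body}

We turn to the lower bounds, where $A=I$ and so $\OPT=\max_{|\xi|=1}\sigma_K(\xi)^2$. In each case we construct a smooth body that is long in some direction $v$, but answers the algorithm's queries exactly as $B$ does. The ball itself is 1-smooth and is $(p,2)$-smooth for every $p\in[1,2]$.

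\subsection{Randomized Algorithms}\label{sec:rand}

Fix $s\in(0,\frac12]$ and $L\ge1$, and put $V:=1-s+sL^2$. For a unit vector $v$, let $K_v$ be the body with squared support function
\[
H(\xi):=(1-s)|\xi|^2+s\max\big\{|\xi|^2,\ L^2\ip{v}{\xi}^2\big\}.
\]
The maximum is the squared support function of the convex hull of $B$ and $\pm Lv$, a body that is not smooth when $L>1$. Up to scaling, the polar of $K_v$ is obtained from the polar of that body by the construction in Section~5 of~\cite{Molinaro}, which is based on Asplund averaging and Firey's $L_2$ addition.

\begin{lemma}\label{lemma:shape}
The body $K_v$ has the following properties:
\begin{enumerate}\itemsep0em
\item (size) $B\subseteq K_v\subseteq\sqrt V B$ and $\sqrt V v\in K_v$;
\item (smoothness) $K_v$ is $\frac V{1-s}$-smooth;
\item (modulus) $\rho_{K_v}(\tau)\le\min\big\{V\tau^2,\ 2\tau\max\{\tau,\sqrt s\}\big\}$.
\end{enumerate}
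\end{lemma}

\begin{proof}
Item 1 follows from $|\xi|^2\le H(\xi)\le V|\xi|^2$ and $H(\xi)\ge V\ip v\xi^2$. Since $H-(1-s)|\cdot|^2$ is convex,
\[
H(\xi+\zeta)+H(\xi-\zeta)\ge2H(\xi)+2(1-s)|\zeta|^2\ge2H(\xi)+\tfrac{2(1-s)}VH(\zeta),
\]
and Lemma~\ref{lemma:dual} gives Item 2. In particular $\rho_{K_v}(\tau)\le\sqrt{1+2V\tau^2}-1\le V\tau^2$.

The quadratic form $q(\xi):=|\xi|^2+sL^2\ip v\xi^2$ satisfies $(1-s)q\le H\le q$. By the parallelogram identity for $q$, Lemma~\ref{lemma:dual} also applies with $a=b=\frac1{1-s}$. Hence
\[
\rho_{K_v}(\tau)\le\sqrt{\tfrac{1+\tau^2}{1-s}}-1\le s+\tau^2 .
\]
For $\tau\ge\sqrt s$ this is at most $2\tau^2$. For $\tau\le\sqrt s$, the modulus is convex and vanishes at 0, so $\rho_{K_v}(\tau)\le\frac{\tau}{\sqrt s}\rho_{K_v}(\sqrt s)\le2\tau\sqrt s$.
\end{proof}

\begin{lemma}\label{lemma:hide}
If an algorithm makes at most $\frac1{12}e^{n/(2L^2)}$ queries and has ratio $\alpha$ on $B$ and on all the bodies $K_v$, then $\alpha\ge V$.
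\end{lemma}

\begin{proof}
Present all these bodies with $r=1$ and $R=L$. If $z$ is a unit vector with $|\ip vz|\le1/L$, then $\sigma_{K_v}(z)=1$, so $K_v$ and $B$ agree on the line through $z$. For a fixed $z$ and a uniformly random $v$, the condition fails with probability at most $2e^{-n/(2L^2)}$, by the standard bound on spherical caps.

Run the algorithm on $B$ and on $K_v$ with the same random choices. The queries made on $B$ are independent of $v$, so the two runs coincide with probability at least $\frac56$. On $B$ the output has value at most 1 with probability at least $\frac23$. Therefore, for some $v$, the output on $K_v$ has value at most 1 with probability at least $\frac12$. It also has value at least $V/\alpha$ with probability at least $\frac23$, and so $V/\alpha\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
We may assume $(1-\e)\kappa\ge1$. Take $s=\e$ and $L^2=(1-\e)(\kappa-1)/\e$, so that $1\le L^2\le\kappa/\e$ and $V=(1-\e)\kappa$. Then $K_v$ is $\kappa$-smooth by Lemma~\ref{lemma:shape}, and Lemma~\ref{lemma:hide} applies.
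\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}, Item 2]
Take $L^2=\frac n{2\ln(12N)}$, which we may assume is at least 1, and $s=\frac12L^{4/p-4}$. Then $\frac12L^{4/p-2}\le V\le2L^{4/p-2}$. By Lemma~\ref{lemma:hide}, it remains to check that $K_v$ is $(p,2)$-smooth. For $\tau\le L^{-2/p}$ we have $V\tau^2\le2\tau^p$. For $L^{-2/p}\le\tau\le1$, both $\tau$ and $\sqrt s$ are at most $\tau^{p-1}$. So Item 3 of Lemma~\ref{lemma:shape} covers these two ranges. For $\tau\ge1$ we use $\rho_{K_v}(\tau)\le\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

Against a deterministic algorithm, the body needs to agree with $B$ on only finitely many lines. We can then keep it close to a very long ellipsoid without losing smoothness.

\paragraph{Construction.} Run the algorithm on $B$ with $r=\frac12$ and $R=n$. Let $z_1,\dots,z_N$ be unit vectors whose lines contain all its queries, and put $\theta^2:=12\ln N/n$. There is a unit vector $v$ whose projection on each subspace $\mathrm{span}\{z_i,z_j\}$ has length at most $\theta$. This is clear if $\theta\ge1$. Otherwise, a random $v$ fails on a given plane with probability $(1-\theta^2)^{(n-2)/2}\le N^{-3}$, and a union bound applies.

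Set $s:=\frac{\kappa-1}8$, $L^2:=s/\theta^2$ and $M:=I-L^2vv^\top$. Although $M$ may be indefinite,
\begin{align}
\ip{Mz}{z}\ge(1-s)|z|^2\qquad\text{for all }z\in\mathrm{span}\{z_i,z_j\}. \label{eq:plane}
\end{align}
Let $q(\xi):=\ip{(I-sM)\xi}{\xi}=(1-s)|\xi|^2+sL^2\ip v\xi^2$, and let $K$ be the body with squared support function
\[
H(\xi):=q(\xi)+s\max_i\frac{\ip{M\xi}{z_i}^2}{\ip{Mz_i}{z_i}} .
\]

\paragraph{Smoothness.} Since $|\ip v{z_i}|\le\theta$ and $L^4\theta^2=sL^2$,
\[
\ip{M\xi}{z_i}^2\le2|\xi|^2+2sL^2\ip v\xi^2\le\tfrac2{1-s}\,q(\xi).
\]
With \eqref{eq:plane} this gives $q\le H\le(1+8s)q=\kappa q$. In particular $\frac12B\subseteq K\subseteq nB$. As $H-q$ is convex,
\[
H(\xi+\zeta)+H(\xi-\zeta)\ge2H(\xi)+2q(\zeta)\ge2H(\xi)+\tfrac2\kappa H(\zeta),
\]
so $K$ is $\kappa$-smooth by Lemma~\ref{lemma:dual}.

\paragraph{Consistency.} By \eqref{eq:plane}, the Cauchy--Schwarz inequality holds for $M$ on $\mathrm{span}\{z_i,z_j\}$. So the maximum in $H(z_j)$ is attained at $i=j$, and $H(z_j)=q(z_j)+s\ip{Mz_j}{z_j}=1$. Thus $tz_j\notin K$ when $|t|>1$.

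To see that $z_j\in K$, take any $\xi$ and put $z:=\ip\xi{z_j}z_j$. Completing squares gives
\begin{align*}
q(\xi)&\ge2\ip{(I-sM)\xi}{z}-\ip{(I-sM)z}{z},\\
\frac{\ip{M\xi}{z_j}^2}{\ip{Mz_j}{z_j}}&\ge2\ip{M\xi}z-\ip{Mz}z .
\end{align*}
Adding $s$ times the second inequality to the first, we get $H(\xi)\ge2\ip\xi z-|z|^2=\ip\xi{z_j}^2$, as required.

So $K$ and $B$ answer every query in the same way, and the output on $K$ has value at most 1. But the optimum over $K$ is at least $H(v)\ge sL^2=\frac{(\kappa-1)^2n}{768\ln N}$. This proves Theorem~\ref{thm:det}.

\subsection{Application: Bilinear Forms and Containment}\label{sec:bilinear}

Consider maximizing $\ip{Ax}{y}$ over $x\in K_1$ and $y\in K_2$, for bodies $K_1,K_2\subseteq\R^n$. The optimum is the norm of $A$ as an operator from $\|\cdot\|_{K_1}$ to $\sigma_{K_2}$. For $A=I$ it is the least $t$ such that $K_1$ is contained in $t$ times the polar of $K_2$.

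\begin{cor}
Fix $\e\in(0,\frac12]$, $\kappa_1,\kappa_2\ge1$ and $p_1,p_2\in[1,2]$.
\begin{enumerate}\itemsep0em
\item For $\kappa_i$-smooth bodies $K_i$, ratio $\sqrt{\kappa_1\kappa_2}/(1-\e)$ is attained in randomized polynomial time, and ratio less than $(1-\e)\sqrt{\kappa_1\kappa_2}$ requires $e^{\Omega(n)}$ queries.
\item For $(p_i,2)$-smooth bodies $K_i$, put $a:=\frac1{p_1}+\frac1{p_2}-1$. Ratio $O(n^a)$ is attained in randomized polynomial time, and with polynomially many queries the ratio is $\Omega((n/\log n)^a)$.
\end{enumerate}
The lower bounds hold for $A=I$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemma:alg} in dimension $2n$, with $b=d^4$, to the form $2\ip{Ax}y$ and to $F(x,y)=\|x\|_{K_1}^2+\|y\|_{K_2}^2$. This problem has the same optimum as the bilinear one, and normalizing $x$ and $y$ separately converts a solution of positive value without loss. Inequality \eqref{eq:general} holds with
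\[
\Gamma(x,y)=k_1\|x\|_{K_1}^2+k_2\|y\|_{K_2}^2 .
\]
Here $\eta=0$ and $k_i=\kappa_i$ for Item 1, while $\eta=\frac1{2n}$ and $k_i$ is given by \eqref{eq:k}, with $2n$ in place of $n$, for Item 2. By the AM--GM inequality, $\Lambda=\OPT/(c_\eta\sqrt{k_1k_2})$. This gives the upper bounds when $k_1,k_2\le d^4$. Otherwise $\sqrt{k_1k_2}>d^2$, and the first guarantee of the lemma suffices.

For the lower bounds take two bodies from Section~\ref{sec:rand} with the same $v$, each with the parameters chosen there for its class (and $L=1$ in the trivial cases). If their values are $V_1$ and $V_2$, the bilinear optimum is at least $\sqrt{V_1V_2}$ by Lemma~\ref{lemma:shape}, whereas it is 1 for two balls. The proof of Lemma~\ref{lemma:hide} applies with the larger of the two parameters $L$.
\end{proof}

\section{Operator Norms under Complex Convexity}

In this section we prove Theorem~\ref{thm:complex}. We again search for a covariance and then turn it into a point. The difference is that $X$ need not have good type 2 constant, so we measure the cost of a covariance through $X^*$.

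Let $X=\CC^n$ and $\OPT:=\|A\|_{X\to Y}$, with $A\ne0$. Round both norms with a common $d$, and scale $A$ to have spectral norm 1, so that $\frac1d\le\OPT\le d$. By trying all powers of 2 in $[\frac1{4\kappa d},d]$, we may assume that we have $\lambda$ with
\begin{align}
\frac{\OPT}{4\kappa}\le\lambda\le\frac{\OPT}{2\kappa}. \label{eq:lambda}
\end{align}

\subsection{Finding a Covariance}

Let $g$ be a standard complex Gaussian vector, with $\E|g_j|^2=1$. For a matrix $S$ with columns in a normed space $E$, and a matrix $T$ with columns in $X$, we use the classical $\ell$-norm and its dual:
\[
\ell_E(S):=\big(\E\|Sg\|_E^2\big)^{1/2},\qquad\ell^*(T):=\max\{\ip TS:\ \ell_{X^*}(S)\le1\}.
\]
The quantity $\ell_E(S)$ depends only on $SS^*$, and is monotone in $SS^*$ by Jensen's inequality. Consequently $\ell^*(TU)\le\ell^*(T)$ for every Euclidean contraction $U$. By polar decomposition, $\ell^*(T)$ therefore depends only on $TT^*$. So we may define, for Hermitian $W\succeq0$,
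\[
\Psi(W):=\ell_Y(AT)^2-\lambda^2\ell^*(T)^2\qquad\text{for any $T$ with }TT^*=W .
\]
This function is positively homogeneous of degree 1, which plays the role of Item 1 of Lemma~\ref{lemma:cert}. The next lemma replaces Item 2.

\begin{lemma}\label{lemma:incr}
Let $\gamma:=\frac1{2\kappa d^4}$. There is a Euclidean unit vector $x_0$ such that $\Psi(W+tx_0x_0^*)\ge\Psi(W)+t\gamma$ for all $W\succeq0$ and $t\ge0$.
\end{lemma}

\begin{proof}
Write $[S,z]$ for $S$ with the column $z$ appended. The phase of a complex Gaussian is uniform and independent of its modulus. So if $E$ is complex $\kappa$-convex, then
\begin{align}
\ell_E([S,z])^2\ge\ell_E(S)^2+\|z\|_E^2/\kappa. \label{eq:append}
\end{align}
Using this for $E=X^*$, together with Cauchy--Schwarz,
\[
\ip{[T,x]}{[S,z]}\le\ell^*(T)\,\ell_{X^*}(S)+\|x\|_X\|z\|_{X^*}\le\big(\ell^*(T)^2+\kappa\|x\|_X^2\big)^{1/2}\,\ell_{X^*}([S,z]).
\]
Hence $\ell^*([T,x])^2\le\ell^*(T)^2+\kappa\|x\|_X^2$. Now choose $x_0$ with $|x_0|=1$ and $\|Ax_0\|_Y=\OPT\|x_0\|_X$, and append the column $\sqrt t\,x_0$ to $T$. By the last inequality and \eqref{eq:append} for $E=Y$, the function $\Psi$ increases by at least
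\[
t\,\|x_0\|_X^2\Big(\frac{\OPT^2}\kappa-\lambda^2\kappa\Big)\ge\frac t{d^2}\cdot\frac{3\,\OPT^2}{4\kappa}\ge t\gamma .\qedhere
\]
\end{proof}

Online gradient ascent then finds a point where $\Psi$ is positive. The estimation of the gradients is deferred to Appendix~\ref{app:search}.

\begin{lemma}\label{lemma:search}
In polynomial time one can generate a random $n\times n$ matrix $T$ that satisfies $\ell_Y(AT)>\lambda\,\ell^*(T)$ with inverse-polynomial probability.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:complex}}

A space has cotype 2 with constant $c$ if $\sum_i\|z_i\|^2\le c^2\,\E\|\sum_i\e_iz_i\|^2$ for all finite families $(z_i)$, where the $\e_i$ are independent signs. We need the following theorem of Pisier (Theorem~4.1 of~\cite{Pisier}).

\begin{thm}[\cite{Pisier}]\label{thm:pisier}
Let $X,Y$ be finite-dimensional normed spaces such that $X^*$ and $Y$ have cotype 2 with constant $c$. Then every $A:X\to Y$ factors through a Hilbert space, with the product of the norms of the two factors at most $O(c^3)\,\|A\|_{X\to Y}$.
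\end{thm}

Iterating Definition~\ref{def:complex} gives $\sum_i\|z_i\|^2\le\kappa\,\E\|\sum_i\omega_iz_i\|^2$. The contraction principle, applied to the real and imaginary parts of the $\omega_i$, then shows that we can take $c=2\sqrt\kappa$. Passing to adjoints, $A^*=A_2A_1$, where $A_1$ is a contraction from $Y^*$ to a Hilbert space, and $A_2$ maps that space to $X^*$. By \eqref{eq:lambda}, the norm of $A_2$ is at most $\beta=O(\kappa^{5/2})\,\lambda$. This factorization is used only in the analysis.

\paragraph{The rounding.} Suppose that $T$ satisfies the inequality of Lemma~\ref{lemma:search}. Sample $g$, and use Lemma~\ref{lemma:GLS} to compute $y(g)$ with
\[
\|y(g)\|_{Y^*}\le1\qquad\text{and}\qquad\ip{ATg}{y(g)}\ge\tfrac12\|ATg\|_Y .
\]
Put $f(g):=A^*y(g)$, and output $x$ with $\|x\|_X\le1$ and $\ip x{f(g)}\ge\frac12\|f(g)\|_{X^*}$. Then
\begin{align}
\|Ax\|_Y\ge\ip{Ax}{y(g)}\ge\tfrac12\|f(g)\|_{X^*}. \label{eq:output}
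\end{align}
So we need a lower bound on $\|f\|_2:=(\E\|f(g)\|_{X^*}^2)^{1/2}$. Let $f=\sum_{k\ge0}f_k$ be the decomposition by Hermite degree in the $2n$ real coordinates of $g$.

\paragraph{The linear part is large.} Write $f_1(g)=Sg+S'\bar g$. Since $\E\,gg^\top=0$, and since first and second moments of norms of Gaussian vectors are equivalent (Kahane's inequality), there is a universal $c_1>0$ such that
\[
\ip TS=\E\ip{Tg}{f(g)}\ge\tfrac12\,\E\|ATg\|_Y\ge c_1\ell_Y(AT)>c_1\lambda\,\ell^*(T).
\]
Thus $\ell_{X^*}(S)\ge c_1\lambda$. Moreover $Sg=\frac12(f_1(g)-if_1(ig))$, and $ig$ has the same law as $g$. Hence $\|f_1\|_2\ge\ell_{X^*}(S)\ge c_1\lambda$.

\paragraph{From the linear part to $f$.} We follow the standard proof of Pisier's logarithmic bound on the Rademacher projection. Hermite projections are contractions on Hilbert-valued $L_2$, so
\[
\|f_k\|_2=\|A_2(A_1y)_k\|_2\le\beta\qquad\text{for all }k .
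\]
By Mehler's formula, $\sum_ku^kf_k(g)=\E_{g'}f(ug+\sqrt{1-u^2}\,g')$ for an independent copy $g'$. This function has norm at most $\|f\|_2$. Therefore, for any integer $j\ge1$,
\[
\Big\|\sum_{k\le j}u^kf_k\Big\|_2\le\|f\|_2+\beta2^{-j}\qquad\text{for }|u|\le\tfrac12 .
\]
Bernstein's inequality states that a real polynomial $\pi$ of degree at most $j$ has $|\pi'(0)|\le2j\max_{|u|\le1/2}|\pi(u)|$. Applying it after a norm-one functional that norms $f_1$, we obtain
\[
c_1\lambda\le\|f_1\|_2\le2j\big(\|f\|_2+\beta2^{-j}\big).
\]
Since $\beta=O(\kappa^{5/2})\lambda$, some $j=O(\log(2\kappa))$ has $2j\beta2^{-j}\le c_1\lambda/2$. Then
\[
\|f\|_2\ge\frac{c_1\lambda}{4j}\ge\frac{c_1\,\OPT}{16\kappa j}.
\]

Finally, $\|f(g)\|_{X^*}\le\OPT$ always holds. So $\|f(g)\|_{X^*}\ge\frac12\|f\|_2$ with probability at least $\frac34\|f\|_2^2/\OPT^2$, which is inverse polynomial in $\kappa$. In that event \eqref{eq:output} gives the claimed value. Repeating the whole procedure polynomially many times and keeping the best point proves Theorem~\ref{thm:complex}.

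\appendix

\section{Proof of Lemma~\ref{lemma:online}}\label{app:online}

Let $m:=\lceil8\nu^2/\gamma^2\rceil$ and $a:=\gamma/(2\nu^2)$. Start from any $W_1\in\Delta$. Let $W_{t+1}$ be the projection of $W_t+aZ_t$ onto $\Delta$, where $Z_t$ is a fresh sample of $Z(W_t)$. Then
\[
|W_{t+1}-W_*|^2\le|W_t-W_*|^2-2a\ip{Z_t}{W_*-W_t}+a^2|Z_t|^2 .
\]
Taking expectations and summing over $t$,
\[
\frac1m\sum_{t=1}^m\E\ip{\bar Z(W_t)}{W_*-W_t}\le\frac1{am}+\frac{a\nu^2}2\le\frac\gamma2 .
\]
Since $\ip{\bar Z(W_t)}{W_*}\ge\gamma$, we can take $\hat W=W_t$ for a uniformly random $t\in\{1,\dots,m\}$.

\section{Proof of Lemma~\ref{lemma:search}}\label{app:search}

We work in the space of Hermitian matrices, which has real dimension $n^2$, and take $\Delta_0$ in this space.

\paragraph{Regularity.} The rounding of the norms gives $\ell_Y(AT)\le|T|$ and $|S|\le\ell_{X^*}(S)\le d|S|$, and hence $\ell^*(T)\le|T|$. Put $\mu:=1+d^2$. Then $|\Psi(W)|\le\mu\tr W$ and
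\[
|\Psi(TT^*)-\Psi(T'T'^*)|\le\mu\,(|T|+|T'|)\,|T-T'| .
\]
Let $\delta:=\gamma^2/(48^2\mu^2n)$. For $W,W'\succeq\delta I$, the matrix $J:=W^{1/2}-W'^{1/2}$ satisfies $W^{1/2}J+JW'^{1/2}=W-W'$. Taking the inner product with $J$ gives $|J|\le|W-W'|/(2\sqrt\delta)$. So on $\mathcal C:=\{W\succeq\delta I:\tr W\le2\}$, the function $\Psi$ is bounded by $2\mu$ in absolute value and is $(2\mu/\sqrt\delta)$-Lipschitz.

\paragraph{Estimating $\Psi$.} We can estimate $\ell_Y(AT)^2$ by sampling. For $\ell^*(T)$, draw independent copies $g_1,\dots,g_m$ of $g$ and consider the seminorm
\[
\hat\ell(S):=\Big(\frac1m\sum_{i=1}^m\|Sg_i\|_{X^*}^2\Big)^{1/2}.
\]
Fix a small $\zeta>0$. If $\ell_{X^*}(S)=1$, then $\|Sg\|_{X^*}^2\le d^2|Sg|^2$ has subexponential norm $O(d^2)$. Hence $|\hat\ell(S)-1|>\zeta$ with probability at most $2e^{-\Omega(m\zeta^2/d^4)}$. The unit sphere of $\ell_{X^*}$ has a $\zeta$-net in this norm of size at most $(3/\zeta)^{2n^2}$. So for $m$ polynomial in $n,d,1/\zeta$, with probability at least $1-\zeta$ we have $|\hat\ell-1|\le\zeta$ on the net.

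In that event the maximum of $\hat\ell$ on the sphere is at most $\frac{1+\zeta}{1-\zeta}$, by the triangle inequality, and it follows that $\hat\ell=(1\pm O(\zeta))\,\ell_{X^*}$ everywhere. Linear optimization over the unit ball of $\hat\ell$ then gives $\ell^*(T)$ with relative error $O(\zeta)$. We stop this computation if it exceeds its time bound, and truncate the resulting estimate of $\Psi$ to $[-2\mu,2\mu]$. For a suitable inverse-polynomial $\zeta$, we obtain in polynomial time a random $\hat\Psi(W)$ with
\[
\E|\hat\Psi(W)-\Psi(W)|\le\frac{\gamma\delta}{16n^2}\qquad\text{for all }W\in\mathcal C .
\]

\paragraph{Gradient ascent.} Let $\Theta$ be uniform on the unit sphere, and let $U$ be uniform in the unit ball centered at $2I$. Then $I\preceq U\preceq3I$, so $W+\delta U\in\mathcal C$ for $W\in\Delta_0$. We use the estimator of Flaxman, Kalai and McMahan~\cite{FKM},
\[
Z(W):=\frac{n^2}\delta\,\hat\Psi(W+2\delta I+\delta\Theta)\,\Theta ,
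\]
whose norm is at most $2\mu n^2/\delta$. By the divergence theorem, $|\bar Z(W)-\E\nabla\Psi(W+\delta U)|\le\gamma/16$.

Lemma~\ref{lemma:incr} gives $\ip{\nabla\Psi}{x_0x_0^*}\ge\gamma$ almost everywhere on $\mathcal C$. Hence $\ip{\bar Z(W)}{x_0x_0^*}\ge\frac{15}{16}\gamma$ for all $W\in\Delta_0$. Lemma~\ref{lemma:online} yields a random $\hat W\in\Delta_0$ such that, for an independent $U$ and $W':=\hat W+\delta U$,
\[
\E\ip{\nabla\Psi(W')}{\hat W}\ge\tfrac{15}{32}\gamma-\tfrac1{16}\gamma=\tfrac{13}{32}\gamma .
\]
By homogeneity, $\Psi(W')=\ip{\nabla\Psi(W')}{W'}$ almost surely. Also $|\ip{\nabla\Psi(W')}{\delta U}|\le6\mu\sqrt{n\delta}=\gamma/8$. Therefore $\E\Psi(W')\ge\gamma/4$. Since $\Psi\le2\mu$ on $\mathcal C$, we have $\Psi(W')>0$ with probability at least $\gamma/(8\mu)$, and we output $T=W'^{1/2}$.

\end{document}
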